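# Work statistics of sudden quantum quenches: the exact extent of the Gaussian core and its Tracy–Widom edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a block of $N$ free fermions is released on a chain, the work is distributed as a linear statistic $W_N$ of a Haar unitary matrix. Under the strong Szegő condition it is known to be asymptotically Gaussian, with variance $\sigma^2$. We determine how far into the tails this remains true. Under a mild regularity assumption, the ratio of $\mathbb P(W_N>x)$ to the Gaussian tail equals the Borodin–Okounkov determinant at $x/\sigma^2$, up to an error that vanishes uniformly in $x\ge0$. For smooth dispersions the ratio tends to one up to an explicit point $x=w_+N$, where it falls to zero along a Tracy–Widom curve. For hopping $r^{-\alpha}$ with $1<\alpha<2$ the core has width $N^{\alpha-1}$, and beyond it one tail is a fixed fraction of the Gaussian tail. We also disprove a conjecture on Kac normalization. The main tool is a form of Szegő's inequality at complex time.

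## I. Introduction

The work done in a quantum quench is a random variable, defined by one energy measurement before the quench and one after it [1]. A central limit theorem describes its typical values. Exponential averages and post-selected ensembles depend on rare values, and for these one needs probabilities with a small *relative* error.

### Work statistics of quenches

For a domain-wall quench of a free-fermion chain, the Loschmidt amplitude is a Toeplitz determinant [2]. Tierz [3] used this to write the work as

$$W_N=\sum_{r\ge1}\big(a_r\operatorname{Re}\operatorname{Tr}U^r+b_r\operatorname{Im}\operatorname{Tr}U^r\big),\qquad U\ \text{Haar on }U(N).$$

The main result of [3] is a Gaussian core: $W_N\Rightarrow\mathcal N(0,\sigma^2)$ whenever

$$\sigma^2=\tfrac12\sum_{r\ge1}r(a_r^2+b_r^2)<\infty. \tag{1}$$

This concerns $W_N=O(1)$. The width of the core is left open there, as is the suggestion that Tracy–Widom laws govern rare values of the work.

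### What is known beyond the central limit theorem

For finite range, the total variation distance to the Gaussian is $e^{-cN\log N}$ or smaller [4,5]. For single traces its order is known precisely [6,7]. These errors are additive, so they control the tail ratio only for $x=O(\sqrt{N\log N})$. The recent bounds of [8] for rough symbols concern the Laplace transform near the origin.

At $x\asymp N$, the large deviation principle of [9] gives probabilities up to a factor $e^{o(N^2)}$. On this scale one sees the Gross–Witten–Wadia transition [10], whose complex-time version is analyzed in [11]. Near the transition, and for finite range, the normalized Laplace transform has Tracy–Widom limits [12–14]. To our knowledge, the probabilities themselves have not been found to relative accuracy on this scale.

### From the Laplace transform to probabilities

We use exponential tilting, as in the classical theory of sharp large deviations [15] and its mod-Gaussian version [16]. Here the variance stays bounded while the tilt $t$ grows up to order $N$. The tilted law must therefore be resolved on the scale $1/t$, including at the phase transition. We do this with an inequality for Toeplitz determinants that holds at every complex time and every $N$.

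### Summary of main results

*(1) Tail formula.* The ratio of $\mathbb P(W_N>x)$ to the Gaussian tail is $R_N(x/\sigma^2)+o(1)$, uniformly in $x\ge0$, where $R_N$ is an explicit Fredholm determinant. Condition (1) alone does not suffice for this. [Sec. IV]

*(2) Width of the core.* For smooth dispersions the core is the interval $(-w_-N,w_+N)$, with explicit $w_\pm$. Inside it the relative error is exponentially small if the dispersion is analytic. At a nondegenerate edge the ratio is a product of Tracy–Widom distribution functions. [Sec. V]

*(3) Long-range chains.* For $a_r=r^{-\alpha}$ the core has width of order $N$ if $\alpha>2$, and of order $N^{\alpha-1}$ if $1<\alpha<2$. In the second case the upper tail ratio has a plateau strictly between zero and one. [Sec. VI]

*(4) Kac normalization.* For $0\le\alpha<1$ the excess kurtosis has a negative limit, so the Gaussian core conjectured in [3] does not appear. [Sec. VI]

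### Scope

We treat number-conserving chains prepared in a domain-wall state, for which the random-matrix representation is exact. We make no claim about chains with pairing.

### Organization

Section II fixes the model. Section III proves the complex-time inequality and Sec. IV the tail formula. Sections V and VI treat smooth and long-range dispersions. Section VII lists what remains open.

## II. Setup

**Purpose.—** We define the tail ratio and the determinant that will describe it.

**Model and conventions.—** Fermions on $\mathbb Z$ initially fill $N$ adjacent sites, and this state is an eigenstate of the initial Hamiltonian. The final Hamiltonian is a hopping Hamiltonian with dispersion

$$\varepsilon(\theta)=\sum_{r\ge1}(a_r\cos r\theta+b_r\sin r\theta),\qquad 0<\sigma^2<\infty .$$

A constant term would only shift the work. The momentum-space wave function is a Vandermonde determinant, so the momenta $\theta_j$ are distributed as the eigenangles of $U$. The centered work is $W_N=\sum_j\varepsilon(\theta_j)$. The Heine–Szegő identity gives

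$$M_N(z):=\mathbb E\,e^{zW_N}=D_N(e^{z\varepsilon}),$$

where $D_N$ is the $N\times N$ Toeplitz determinant. Let $Q(x)$ be the probability that an $\mathcal N(0,\sigma^2)$ variable exceeds $x$. The *tail ratios* are

$$\rho_N^\pm(x)=\frac{\mathbb P(\pm W_N>x)}{Q(x)},\qquad x\ge0 .$$

We use the conjugate function and its derivative,

$$\tilde\varepsilon(\theta)=\sum_{r\ge1}(a_r\sin r\theta-b_r\cos r\theta),\qquad g=\tilde\varepsilon\,'.$$

For real $t$ put

$$\Theta(\theta)=N\theta+t\tilde\varepsilon(\theta),\qquad \omega=e^{i\Theta},\qquad \Lambda=N+|t|.$$

Let $P_+$ and $P_-$ be the projections of $L^2(d\theta/2\pi)$ onto the spaces $\mathcal H_+$ and $\mathcal H_-$ of nonnegative and negative frequencies. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. The Hankel operator $\mathsf H(\phi)=P_-\phi P_+$ satisfies $\|\mathsf H(\phi)\|_2^2=\sum_{k\ge1}k|\hat\phi_{-k}|^2$. Define

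$$R_N(t)=\det\big(1-\mathsf H(\omega)^*\mathsf H(\omega)\big).$$

Since $\mathsf H(\omega)$ is a contraction,

$$1-\|\mathsf H(\omega)\|_2^2\le R_N(t)\le e^{-\|\mathsf H(\omega)\|_2^2}. \tag{2}$$

Constants $c,C>0$ may depend on the dispersion and on fixed parameters, but never on $N$, $t$ or the Fourier variable $u$.

**Lemma 1 (Geronimo–Case, Borodin–Okounkov [17]).** *For real $t$,*

$$M_N(t)=e^{\sigma^2t^2/2}R_N(t). \tag{3}$$

For trigonometric polynomials this is the identity of [17]. It extends to the class (1) by truncating the Fourier series. On the right, $f\mapsto e^{if}$ is continuous on real $H^{1/2}$. On the left, the bound $M_N(2t)\le e^{2\sigma^2t^2}$ gives uniform integrability. Taking $N=1$ shows that $e^{t\varepsilon}$ is integrable for every real $t$.

**Regularity.—** The tail formula uses one further assumption.

> **(R)** There is an open set of full measure on which $\varepsilon$ and $\tilde\varepsilon$ are $C^1$. On this set $\varepsilon'$ is not identically zero, and every level set of $g$ has measure zero.

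Every nonconstant analytic dispersion satisfies (R). So do the power laws of Sec. VI.

## III. Loschmidt amplitude at complex time: a Szegő inequality with damping

Post-selection with the weight $e^{tW_N}$ produces another Slater state. In this section we bound its characteristic function. Whenever the bound for that state deteriorates, the factor $R_N(t)$ is small enough to compensate.

**Proposition 2.** *Assume (1). For all $N$ and all real $t,u$,*

$$|M_N(t+iu)|\le\exp\Big(\frac{\sigma^2t^2}{2}-\frac13\,\mathcal I_N(t,u)\Big), \tag{4}$$

*where*

$$\mathcal I_N(t,u)=\iint\frac{\sin^2\frac{u(\varepsilon(x)-\varepsilon(y))}2\;\sin^2\frac{\Theta(x)-\Theta(y)}2}{\sin^2\frac{x-y}2}\,\frac{dx\,dy}{4\pi^2}.$$

*Proof.* **Step 1: the tilted Slater state.** Let $O=e^{t(\varepsilon+i\tilde\varepsilon)/2}$. This is an outer function, and $O^{\pm1}\in\mathcal H_+$. Let $\Pi$ be the orthogonal projection onto

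$$\mathcal K=\operatorname{span}\{Oe^{ik\theta}:0\le k<N\},$$

and let $h=e^{iu\varepsilon}$. A comparison of Gram determinants gives

$$\frac{M_N(t+iu)}{M_N(t)}=\det\big(\Pi h\Pi|_{\mathcal K}\big).$$

On $\mathcal K$ we have $(\Pi h\Pi)^*(\Pi h\Pi)=1-B^*B$, with $B=(1-\Pi)h\Pi$. Since $h$ is unitary and $\Pi$ has finite rank, $\|B\|_2^2=\frac12\|[\Pi,h]\|_2^2$. Using $\det(1-B^*B)\le e^{-\|B\|_2^2}$ together with (2) and (3), we get

$$e^{-\sigma^2t^2/2}|M_N(t+iu)|\le\exp\Big(-\tfrac14\|[\Pi,h]\|_2^2-\|\mathsf H(\omega)\|_2^2\Big). \tag{5}$$

**Step 2: an explicit approximation of $\Pi$.** As is standard in prediction theory,

$$\mathcal K=\mathcal H_+\cap\omega\mathcal H_- .$$

The inclusion from left to right follows from $\omega=e^{iN\theta}O/\bar O$. Conversely, let $v$ lie in the intersection. Then $v/O$ is integrable and has no negative frequencies. It also equals $e^{iN\theta}(\bar\omega v)/\bar O$, so it has no frequencies $\ge N$. Hence $v\in\mathcal K$.

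Define $V:\mathcal H_-\oplus\mathcal H_+\to L^2$ by $V(v,w)=v+\omega w$. The closure of its range is $\mathcal K^\perp$, and

$$VV^*=1-\Pi_0,\qquad \Pi_0:=P_+-\omega P_+\bar\omega,\qquad V^*V-1=\begin{pmatrix}0&\mathsf H(\omega)\\ \mathsf H(\omega)^*&0\end{pmatrix}.$$

The operator $\Pi-\Pi_0$ vanishes on $\mathcal K$ and equals $VV^*-1$ on $\mathcal K^\perp$. The latter is unitarily equivalent to the restriction of $V^*V-1$ to $(\ker V)^\perp$. Therefore

$$\|\Pi-\Pi_0\|_2\le\sqrt2\,\|\mathsf H(\omega)\|_2 .$$

**Step 3: cancellation of the error.** It follows that

$$\|[\Pi_0,h]\|_2\le\|[\Pi,h]\|_2+2\sqrt2\,\|\mathsf H(\omega)\|_2 .$$

By Cauchy–Schwarz,

$$\|[\Pi_0,h]\|_2^2\le12\Big(\tfrac14\|[\Pi,h]\|_2^2+\|\mathsf H(\omega)\|_2^2\Big).$$

The kernel of $\Pi_0$ is $(1-\omega(x)\bar\omega(y))/(1-e^{i(x-y)})$, so the left side equals $4\mathcal I_N(t,u)$. Substitution in (5) proves (4). ∎

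**Lemma 3 (uniform damping).** *Under (R), for all $N$, all real $t$ and all $|u|\ge1$,*

$$\mathcal I_N(t,u)\ge c\min(|u|,\Lambda).$$

*Proof.* By (R) there are two closed arcs on which $\varepsilon$ and $\tilde\varepsilon$ are $C^1$ and $\varepsilon'\neq0$, and whose images under $g$ are disjoint.

For each pair $(N,t)$, we have $|\Theta'|=|N+tg|\asymp\Lambda$ throughout at least one of these arcs. This is clear if $|t|/N$ is small. Otherwise $\Lambda\asymp|t|$, and $-N/t$ lies at a fixed positive distance from one of the two images.

On that arc the phases $u\varepsilon$ and $\Theta$ are monotone, with slopes of order $|u|$ and $\Lambda$. Put $m=\min(|u|,\Lambda)$ and $\ell=c_0/m$, with $c_0$ small. Restrict the integral to $x$ in the first half of the arc and $y-x\in[\ell,2\ell]$.

The increment of the phase with slope of order $m$ has modulus in $[c,\pi]$, so its sine factor is at least $c$. As $y$ varies, the other phase sweeps an interval of length at least $c$, at a speed that varies by a bounded factor. The average of its sine factor is thus also at least $c$. The denominator is at most $\ell^2$, and so $\mathcal I_N\ge c/\ell$. ∎

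## IV. Tail formula: why one determinant governs all deviations

The tilt $t=x/\sigma^2$ makes the value $x$ typical. We show that the tilted work is again Gaussian, with the same variance, unless $R_N(t)$ is negligible. Section III then allows us to invert the Laplace transform.

**Theorem 1 (uniform tail formula).** *Assume (1) and (R). As $N\to\infty$,*

$$\sup_{x\ge0}\big|\rho_N^\pm(x)-R_N(\pm x/\sigma^2)\big|\longrightarrow0 .$$

We first show that $R_N$ varies slowly.

**Lemma 4.** *Assume (1) and (R). Let $N\to\infty$, and let $t=t_N$ satisfy $R_N(t)\ge\delta>0$. Then $R_N(t+s)-R_N(t)\to0$ for every fixed real $s$.*

*Proof.* We claim that $\omega\to0$ weakly in $L^2$. Pass to a subsequence along which $(N,t)/\Lambda\to(\mu,\nu)\ne(0,0)$. By (R), the function $q=\mu+\nu g$ is continuous and nonzero on an open set of full measure. On a closed arc $I$ in this set, $\Theta'/\Lambda\to q$ uniformly, while $|\int_I\Theta'\omega\,d\theta|\le2$. Hence $\int_Iq\,\omega\,d\theta\to0$. The functions $q\mathbf 1_I$ span a dense subspace, which proves the claim.

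By (2), $\sum_{k\ge1}k|\hat\omega_{-k}|^2\le\log(1/\delta)$. Together with the claim, this shows that the contractions $X=P_+\bar\omega$ satisfy

$$\|Xe^{ij\theta}\|_{L^2}^2=\sum_{k\le j}|\hat\omega_k|^2\to0\qquad\text{for every }j .$$

Thus $X\to0$ strongly.

Put $a=e^{is\tilde\varepsilon}$ and $D=\bar aP_-a-P_-$. Then

$$\mathsf H(a\omega)^*\mathsf H(a\omega)-\mathsf H(\omega)^*\mathsf H(\omega)=XDX^* .$$

The operator $D$ is self-adjoint and does not depend on $N$. Since $a\in H^{1/2}$, its diagonal blocks $\mathsf H(a)^*\mathsf H(a)$ and $-\mathsf H(\bar a)\mathsf H(\bar a)^*$ are trace class, and its off-diagonal blocks are Hilbert–Schmidt.

By strong convergence, the diagonal blocks contribute $o(1)$ to $XDX^*$ in trace norm. For the off-diagonal blocks we use $P_-X^*=\mathsf H(\omega)$:

$$\|XP_+DP_-X^*\|_1\le\|XP_+DP_-\|_2\,\|\mathsf H(\omega)\|_2\to0 .$$

The Fredholm determinant is Lipschitz on bounded sets of the trace class, so the lemma follows. ∎

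*Proof of Theorem 1.* Replacing $\varepsilon$ by $-\varepsilon$ exchanges the two tails, so we consider $\rho_N^+$. It suffices to treat sequences $x=x_N$ that are bounded or tend to infinity. Put $t=x/\sigma^2$.

**Bounded $x$.** Since $R_N(0)=1$, Lemma 4 gives $M_N(s)\to e^{\sigma^2s^2/2}$. By convexity the convergence is locally uniform. Hence $R_N(t)\to1$. The central limit theorem follows as well, and gives $\rho_N^+(x)\to1$.

**Unbounded $x$.** Let $\mathbb E_t$ denote expectation with the weight $e^{tW_N}/M_N(t)$. Put $Y=W_N-x$ and

$$\psi_N(u)=R_N(t)\,\mathbb E_te^{iuY}.$$

By (3), $|\psi_N(u)|=e^{-\sigma^2t^2/2}|M_N(t+iu)|$. Proposition 2 and Lemma 3 therefore give

$$|\psi_N(u)|\le e^{-c\min(|u|,\Lambda)}\qquad(|u|\ge1). \tag{6}$$

Next, for each fixed $u$,

$$\psi_N(u)-R_N(t)e^{-\sigma^2u^2/2}\to0. \tag{7}$$

This is immediate along subsequences with $R_N(t)\to0$. Along subsequences with $R_N(t)\ge\delta$, Lemma 4 gives

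$$\mathbb E_te^{sY}=e^{\sigma^2s^2/2}\,\frac{R_N(t+s)}{R_N(t)}\to e^{\sigma^2s^2/2}\qquad(s\in\mathbb R).$$

So the tilted law of $Y$ converges to $\mathcal N(0,\sigma^2)$, and (7) holds again.

Let $k(y)=te^{-ty}\mathbf 1_{y>0}$. Undoing the tilt gives

$$\mathbb P(W_N>x)=t^{-1}e^{-\sigma^2t^2/2}\,R_N(t)\,\mathbb E_tk(Y). \tag{8}$$

We smooth $k$ by setting $k_\tau(y)=\tau^{-1}\int_0^\tau k(y-v)\,dv$. Then

$$e^{-t\tau}k_\tau(y)\le k(y)\le e^{t\tau}k_\tau(y+\tau). \tag{9}$$

Fourier inversion gives

$$R_N(t)\,\mathbb E_tk_\tau(Y+v)=\frac1{2\pi}\int\hat k_\tau(u)e^{iuv}\psi_N(u)\,du,\qquad \hat k_\tau(u)=\frac{t}{t+iu}\,\frac{1-e^{-iu\tau}}{iu\tau}. \tag{10}$$

Here $|\hat k_\tau|\le\min(1,2t/(\tau u^2))$, so $\int|\hat k_\tau|\,du\le C\sqrt{t/\tau}$.

Take $\tau=\Lambda^{-2}$ and $v\in\{0,\tau\}$. Then $t\tau\to0$, and $\hat k_\tau(u)e^{iuv}\to1$ pointwise. By (6), the range $|u|>\Lambda$ contributes at most $C\Lambda^{3/2}e^{-c\Lambda}$ to (10). On $|u|\le\Lambda$, (6) and (7) permit dominated convergence. With (9) we obtain

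$$R_N(t)\,\mathbb E_tk(Y)=\frac{R_N(t)}{\sigma\sqrt{2\pi}}+o(1).$$

Insert this in (8) and divide by $Q(x)\sim e^{-\sigma^2t^2/2}/(\sigma t\sqrt{2\pi})$. ∎

Combining Theorem 1 with (2) gives a criterion in terms of the couplings.

**Corollary 1.** *Under (1) and (R), $\rho_N^+(x_N)\to1$ if and only if*

$$\sum_{k>N}(k-N)\,\Big|\big(e^{ix_N\tilde\varepsilon/\sigma^2}\big)^{\wedge}_{-k}\Big|^2\to0 .$$

**Remark (condition (1) alone is not enough).** Let $\mu$ be the equilibrium measure of a proper closed arc of logarithmic capacity $\kappa$. Take

$$\varepsilon(\theta)=-2\int\log|e^{i\theta}-e^{i\theta'}|\,d\mu(\theta').$$

Then $\sigma^2=\int\varepsilon\,d\mu=-2\log\kappa$, and $\varepsilon=\sigma^2$ on the arc. By Widom's theorem [18], the probability that all eigenvalues lie on the arc is asymptotic to $cN^{-1/4}\kappa^{N^2}$. So $W_N$ has an atom at $N\sigma^2$ of mass at least $cN^{-1/4}e^{-\sigma^2N^2/2}$. Hence $\sup_x\rho_N^+(x)\ge cN^{3/4}$, whereas $R_N\le1$. Here (R) fails because $g=-1$ off the arc.

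## V. Width of the Gaussian core and its Tracy–Widom edge

Inside the core, the tilted momentum density is close to $(N+tg)/2\pi$. The core ends when this expression first touches zero. Accordingly, for continuous $g$, define

$$\gamma=-\min g,\qquad w_+=\frac{\sigma^2}{\gamma},\qquad w_-=\frac{\sigma^2}{\max g}.$$

We write $F_2$ for the GUE Tracy–Widom distribution function [19].

**Theorem 2 (extent of the core).** *Assume (R), $\tilde\varepsilon\in C^1$ and $\sum_rr^3(a_r^2+b_r^2)<\infty$. Fix $\delta\in(0,1)$.*

*(i) $\rho_N^+(x)\to1$ uniformly for $0\le x\le(1-\delta)w_+N$.*

*(ii) $\rho_N^+(x)\to0$ uniformly for $x\ge(1+\delta)w_+N$.*

*(iii) Suppose $g\in C^2$ attains its minimum exactly at $\vartheta_1,\dots,\vartheta_J$, with $g''(\vartheta_j)>0$. Then, for real $s$,*

$$\rho_N^+\big(w_+N+sN^{1/3}\big)\to\prod_{j=1}^JF_2(-c_js),\qquad c_j=\frac1{w_+}\Big(\frac{2\gamma}{g''(\vartheta_j)}\Big)^{1/3}.$$

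*(iv) If $\varepsilon$ is analytic, then $\rho_N^+(x)=1+O(e^{-cN})$ uniformly for $1\le x\le(1-\delta)w_+N$.*

*The same statements hold for $\rho_N^-$, with $g$ replaced by $-g$ and $w_+$ by $w_-$.*

For nearest-neighbor hopping, $W_N=\operatorname{Re}\operatorname{Tr}U$ ranges over $[-N,N]$. The core is exactly the middle half of this range, and

$$\rho_N^+\big(N/2+sN^{1/3}\big)\to F_2(-2^{4/3}s).$$

### A. Inside and outside the core

*Proof of (i).* We use a non-analytic extension of the symbol, in the spirit of [20]. Let $v(\theta,y)$ and $g(\theta,y)=\partial_\theta v$ be the bounded harmonic extensions of $\tilde\varepsilon$ and $g$ to $y>0$. Put

$$\Omega=\exp\big(iN(\theta+iy)+it(v-y\partial_yv+iy\partial_\theta v)\big),\qquad \mathcal L=\partial_\theta+i\partial_y .$$

Then $\Omega=\omega$ at $y=0$, and direct differentiation gives $|\mathcal L\Omega|=2ty|\nabla g||\Omega|$. With $\mu=N-t\gamma\ge\delta N$, the maximum principle gives

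$$|\Omega|=e^{-y(N+tg(\theta,y))}\le e^{-\mu y}.$$

Differentiating $\int\Omega e^{ik(\theta+iy)}d\theta$ in $y$ shows that, for $k\ge1$,

$$|\hat\omega_{-k}|\le\int_0^\infty e^{-ky}\,\big|(\mathcal L\Omega)^\wedge_{-k}(y)\big|\,dy .$$

By Cauchy–Schwarz and Parseval,

$$\|\mathsf H(\omega)\|_2^2\le\frac12\iint|\mathcal L\Omega|^2\,\frac{d\theta}{2\pi}\,dy\le\frac{t^2}2\sum_r\frac{r^4(a_r^2+b_r^2)}{(r+\mu)^3}.$$

Since $t\le N/\gamma$, the right side tends to zero by dominated convergence. Now apply (2) and Theorem 1. ∎

*Proof of (ii).* Let $\chi$ be a smooth real function with $|\chi|\le1$, supported where $\Theta$ is $C^1$. Then

$$\sum_{k\in\mathbb Z}k\,|\widehat{\chi\omega}_k|^2=\frac1{2\pi}\int\chi^2\Theta'\,d\theta .$$

Also $\mathsf H(\chi\omega)=P_-\chi\,\mathsf H(\omega)+\mathsf H(\chi)\,\omega P_+$. Together these give

$$\|\mathsf H(\omega)\|_2\ge\Big(-\frac1{2\pi}\int\chi^2\Theta'\,d\theta\Big)_+^{1/2}-\|\mathsf H(\chi)\|_2. \tag{11}$$

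For $t\ge(1+\delta)N/\gamma$, we have $\Theta'\le-cN$ on a fixed arc around a minimum of $g$. Choosing $\chi$ supported there gives $R_N(t)\le Ce^{-cN}$. Apply Theorem 1. ∎

*Proof of (iv).* For complex $z$, let $\omega_z=e^{iN\theta+iz\tilde\varepsilon}$. By analytic continuation of (3),

$$M_N(z)=e^{\sigma^2z^2/2}\det\big(1-P_+\omega_z^{-1}P_-\omega_zP_+\big).$$

Let $z=t+iu$ with $|u|\le\kappa N$. For small $y>0$,

$$\log|\omega_z(\theta+iy)|\le-\delta Ny+CNy^2+C\kappa N,$$

and the same bound holds for $\omega_z^{-1}(\theta-iy)$. Fix $y$ small and then $\kappa$ small. Shifting contours shows that both $P_-\omega_zP_+$ and $P_+\omega_z^{-1}P_-$ have Hilbert–Schmidt norm $O(e^{-cN})$. Using (6) for $|u|>\kappa N$, we obtain

$$\sup_u\big|\psi_N(u)-e^{-\sigma^2u^2/2}\big|\le Ce^{-c_1N}.$$

Now take $\tau=e^{-c_1N}$ in (9) and (10). For $Z\sim\mathcal N(0,\sigma^2)$, this gives

$$R_N(t)\,\mathbb E_tk(Y)=\mathbb E\,k(Z)+O(Ne^{-c_1N/2}).$$

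Finally, $Q(x)=t^{-1}e^{-\sigma^2t^2/2}\,\mathbb E\,k(Z)$, and $\mathbb E\,k(Z)\ge c$ for $x\ge1$. The claim follows from (8). ∎

### B. The edge

For finite range, limits of $R_N$ of the type needed in (iii) are known [12–14]. We give a direct argument that also covers the singular dispersions of Sec. VI.

For bounded $\phi$ on $\mathbb R$, let $\mathsf H_{\mathbb R}(\phi)=P_-\phi P_+$, where $P_\pm$ now denote the Hardy projections of the line. After Fourier transformation this operator acts on $L^2(0,\infty)$, with kernel

$$\check\phi(x+y),\qquad \check\phi(x)=\frac1{2\pi}\int\phi(\xi)e^{ix\xi}\,d\xi .$$

When $\mathsf H_{\mathbb R}(e^{i\Psi})$ is Hilbert–Schmidt, set

$$\mathcal D(\Psi)=\det\big(1-\mathsf H_{\mathbb R}(e^{i\Psi})^*\mathsf H_{\mathbb R}(e^{i\Psi})\big).$$

For $\Psi=s\xi+\xi^3/3$ the kernel is $\operatorname{Ai}(x+y+s)$, so $\mathcal D(\Psi)=F_2(s)$.

**Lemma 5 (localization).** *Let $N\to\infty$ with $t=t_N$. Let $\vartheta_1,\dots,\vartheta_J$ be distinct points, and let $L_1,\dots,L_J\to\infty$. Assume the following.*

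*(a) $\Theta(\vartheta_j+\xi/L_j)-\Theta(\vartheta_j)\to\Psi_j(\xi)$ in $W^{1,p}_{\rm loc}(\mathbb R)$, for some $p\in(1,2]$.*

*(b) There are fixed $K,\kappa>0$ with this property. If $\vartheta_j$ is nearest to $\theta$ and $d=|\theta-\vartheta_j|\ge K/L_j$, then $\Theta$ is $C^3$ near $\theta$ and*

$$d\,\Theta'\ge c(L_jd)^\kappa,\qquad d|\Theta''|+d^2|\Theta'''|\le C\Theta' .$$

*Then each $\mathsf H_{\mathbb R}(e^{i\Psi_j})$ is Hilbert–Schmidt, and $R_N(t)\to\prod_j\mathcal D(\Psi_j)$.*

*Proof.* Fix a smooth cutoff $\chi$ equal to one on $[-1,1]$ and supported in $[-2,2]$. For $A\ge K$ write

$$\omega=\sum_j\phi_j+\phi_\infty,\qquad \phi_j=\chi\big(L_j(\theta-\vartheta_j)/A\big)\,\omega .$$

**Far from the points.** Split $\phi_\infty$ by a smooth dyadic partition into pieces supported on arcs of length $\ell\asymp d$. By (b), on each such arc $\Theta'$ is comparable to a constant $\mu>0$. Two integrations by parts bound the $(-k)$th Fourier coefficient of the piece by $C\ell^{-1}(\mu+k)^{-2}$. Its Hankel operator thus has Hilbert–Schmidt norm at most $C/(\ell\mu)\le C(L_j\ell)^{-\kappa}$. Summing over the pieces,

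$$\|\mathsf H(\phi_\infty)\|_2\le CA^{-\kappa}. \tag{12}$$

**Near one point.** Fix $A$. Up to a constant phase, $\phi_j=B_N(L_j(\theta-\vartheta_j))$, where $B_N\to B=\chi(\cdot/A)e^{i\Psi_j}$ in $W^{1,p}$. Up to diagonal unitaries, $\mathsf H(\phi_j)$ is the matrix

$$L_j^{-1}\check B_N\big((m+n+1)/L_j\big),\qquad m,n\ge0 .$$

View it as a step kernel on $(0,\infty)^2$ with mesh $1/L_j$. It converges locally uniformly to $\check B(x+y)$. The Hausdorff–Young and Hölder inequalities, applied to $\phi_j'$, give

$$\sum_{k>TL_j}k\,|(\hat\phi_j)_{-k}|^2\le C_A\,T^{2/p-2}.$$

So the kernels converge in $L^2$, that is, in Hilbert–Schmidt norm.

**Distinct points.** For $j\ne l$, the supports of $\phi_j$ and $\phi_l$ stay a fixed distance apart. The operators $\bar\phi_jP_-\phi_l$ and $\phi_jP_+\bar\phi_l$ therefore have kernels given by a fixed smooth function times the two symbols. Expanding that function in a Fourier series bounds their trace norms by $C\|\phi_j\|_{L^2}\|\phi_l\|_{L^2}$, which tends to zero.

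Hence $\mathsf H(\phi_j)^*\mathsf H(\phi_l)$ and $\mathsf H(\phi_j)\mathsf H(\phi_l)^*$ vanish in trace norm. The determinant associated with $\sum_j\phi_j$ thus factorizes over $j$ in the limit.

**Removing the cutoff.** The dyadic bound passes to the limit. It shows that $\mathsf H_{\mathbb R}(\chi(\cdot/A)e^{i\Psi_j})$ is Cauchy in Hilbert–Schmidt norm along $A=2^n$. Its strong limit is $\mathsf H_{\mathbb R}(e^{i\Psi_j})$. Letting $N\to\infty$ and then $A\to\infty$, and using (12), proves the lemma. ∎

*Proof of Theorem 2(iii).* Here $t=N/\gamma+sN^{1/3}/\sigma^2$. Take $L_j=(tg''(\vartheta_j)/2)^{1/3}$. Since

$$\Theta'=(N-t\gamma)+t(g+\gamma),$$

condition (a) holds with $\Psi_j=-c_js\,\xi+\xi^3/3$. For $d\ge K/L_j$ with $K$ large, we have $\Theta'\asymp Nd^2$, $|\Theta''|\le CNd$ and $|\Theta'''|\le CN$. This is (b) with $\kappa=3$. Apply Lemma 5 and Theorem 1. ∎

## VI. Long-range chains: narrow core, plateau, and Kac normalization

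**Purpose.—** Condition (1) singles out the exponent $\alpha=1$. The tails reveal a second threshold, at $\alpha=2$.

### A. Power-law hopping

Let $a_r=r^{-\alpha}$ and $b_r=0$, with $\alpha>1$, and put $\beta=\alpha-1$. Then $\sigma^2=\frac12\zeta(2\alpha-1)$ and, for $0<\theta<2\pi$,

$$g(\theta)=\frac1{2\Gamma(\beta)}\int_0^\infty y^{\beta-1}\Big(\frac{\sinh y}{\cosh y-\cos\theta}-1\Big)dy .$$

Thus $g$ is even and strictly decreasing on $(0,\pi)$, with $g''(\pi)>0$. Its minimum is $g(\pi)=-\eta(\beta)$, where $\eta$ is the Dirichlet eta function. The dispersion is analytic and nonconstant on $(0,2\pi)$, so (R) holds.

For $\alpha>2$, parts (i) and (ii) of Theorem 2 apply, with

$$w_+=\frac{\sigma^2}{\eta(\beta)},\qquad w_-=\frac{\sigma^2}{\zeta(\beta)}.$$

For $1<\alpha<2$, the expansion of the polylogarithm [21] gives, on $|\theta|<2\pi$,

$$\tilde\varepsilon(\theta)=C_\alpha\operatorname{sgn}(\theta)|\theta|^\beta+\text{an analytic function},\qquad C_\alpha=\frac{\pi}{2\Gamma(\alpha)\sin(\pi\alpha/2)}. \tag{13}$$

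We keep the notation $\gamma=\eta(\beta)$ and $w_+=\sigma^2/\gamma$, and define

$$\mathcal F_\beta(s)=\mathcal D\big(\xi+s\operatorname{sgn}(\xi)|\xi|^\beta\big),\qquad p_\beta=\mathcal D\big(\operatorname{sgn}(\xi)|\xi|^\beta\big).$$

**Theorem 3 (narrow core and plateau).** *Let $1<\alpha<2$ and $\delta\in(0,1)$. Then $\mathcal F_\beta(0)=1$, $\mathcal F_\beta(s)<1$ for $s\ne0$, and $0<p_\beta<1$. Moreover:*

*(i) If $x/N^\beta\to s\in[0,\infty)$, then $\rho_N^\pm(x)\to\mathcal F_\beta(\pm C_\alpha s/\sigma^2)$.*

*(ii) If $x/N^\beta\to\infty$, then $\rho_N^-(x)\to0$. If also $x\le(1-\delta)w_+N$, then $\rho_N^+(x)\to p_\beta$.*

*(iii) With $c_1=w_+^{-1}(2\gamma/g''(\pi))^{1/3}$,*

$$\rho_N^+\big(w_+N+sN^{1/3}\big)\to p_\beta\,F_2(-c_1s).$$

*For $x\ge(1+\delta)w_+N$, $\rho_N^+(x)\to0$.*

*Proof.* By Theorem 1 it suffices to study $R_N(t)$ at $t=\pm x/\sigma^2$. From (13), $|g^{(n)}(\theta)|\le C|\theta|^{\beta-1-n}$ for $n=0,1,2$ and $0<|\theta|\le\pi$. Also $g\sim\beta C_\alpha|\theta|^{\beta-1}$ at the origin. In Lemma 5 we take $p>1$ with $p(1-\beta)<1$.

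(i) Use the single point $0$, with $L=N$. By (13), condition (a) holds with

$$\Psi=\xi\pm(C_\alpha s/\sigma^2)\operatorname{sgn}(\xi)|\xi|^\beta .$$

For $d\ge K/N$ we have $|t|d^{\beta-1}\le CK^{\beta-1}N$. For large $K$ this gives $\Theta'\asymp N$, and (b) holds with $\kappa=1$.

(ii) For the lower tail, use (11) with a bump $\chi(N\theta)$ supported in $1<N\theta<2$. Its Hankel norm is bounded, while

$$-\int\chi(N\theta)^2\,\Theta'\,d\theta\ge c|t|N^{-\beta}-C\to\infty .$$

For the upper tail, use the point $0$, with $L=(C_\alpha t)^{1/\beta}$. Both $N/L$ and $t/L$ tend to zero, so (a) holds with $\Psi=\operatorname{sgn}(\xi)|\xi|^\beta$. Further,

$$\Theta'\ge\delta N+t(g+\gamma)\ge c\,t\,d^{\beta-1},$$

which gives (b) with $\kappa=\beta$.

(iii) Use the two points $0$ and $\pi$. On $|\theta|\le\pi/2$ we have $\Theta'\asymp Nd^{\beta-1}$, so the verification in (ii) applies. On the other half of the circle, the verification for Theorem 2(iii) applies. The last assertion follows from (11), as in Theorem 2(ii).

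It remains to prove the statements about the constants. Clearly $\mathsf H_{\mathbb R}(e^{i\xi})=0$, so $\mathcal F_\beta(0)=1$.

Let $\Psi=a\xi+s\operatorname{sgn}(\xi)|\xi|^\beta$ with $s\ne0$, and suppose $\mathcal D(\Psi)=1$. Then the Hankel operator vanishes, so $e^{i\Psi}$ has a bounded analytic extension to the upper half-plane. This extension agrees with $e^{i(a\xi+s\xi^\beta)}$ on the positive axis, hence everywhere. On the negative axis its modulus would be $e^{-s\sin(\pi\beta)|\xi|^\beta}\ne1$, a contradiction. This proves $\mathcal F_\beta(s)<1$ and $p_\beta<1$.

Finally, let $\phi=e^{i\operatorname{sgn}(\xi)|\xi|^\beta}$. On the real line $\phi=O/\bar O$, where

$$O(\xi)=\exp\Big(-\frac{(-i\xi)^\beta}{2\sin(\pi\beta/2)}\Big)$$

is bounded and analytic in the upper half-plane. If $p_\beta=0$, the compact contraction $\mathsf H_{\mathbb R}(\phi)$ has singular value one. Then some nonzero $v\in\mathcal H_+$ satisfies $\phi v\in\mathcal H_-$. But $Ov=\bar O\phi v$ then lies in both Hardy spaces, so $v=0$. Hence $p_\beta>0$. ∎

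**Remark.** Near the origin, the tilt for the upper tail is a Freud weight $e^{-ct|\theta|^\beta}$ with $\beta<1$. Such weights are known to have non-sine local statistics at the origin [22]. For the work distribution, this local defect costs the constant factor $p_\beta$.

### B. Kac normalization

For $\alpha<1$, Ref. [3] conjectures that dividing the couplings by $\sum_{r\le N}r^{-\alpha}$ restores a Gaussian core, with vanishing higher cumulants. We cut off the range at $r=N$, as in the variance formula of that conjecture.

**Proposition 6.** *Let $0\le\alpha<1$. Let $b_r=0$, and let $a_r=\lambda_Nr^{-\alpha}$ for $r\le N$ and $a_r=0$ otherwise, with any $\lambda_N>0$. The cumulants of $W_N$ satisfy*

$$\frac{\kappa_4}{\kappa_2^2}\longrightarrow-6(1-\alpha)^2\int_1^2(\xi-1)\Big(\int_{\xi-1}^1\frac{ds}{s^\alpha(\xi-s)^\alpha}\Big)^2d\xi<0 .$$

*No subsequence of $W_N/\sqrt{\kappa_2}$ has a Gaussian limit.*

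*Proof.* Fix $N$ and expand in $t$. Since $\tilde\varepsilon$ has degree $N$, for $k\ge1$ we have

$$\hat\omega_{-k}=\frac{t^2}8\sum_{r+s=N+k}a_ra_s+O(t^3).$$

Now $\log R_N(t)=-\|\mathsf H(\omega)\|_2^2+O(t^8)$, and (3) gives

$$\kappa_2=\frac12\sum_{r\le N}ra_r^2,\qquad \kappa_4=-\frac38\sum_{n>N}(n-N)\Big(\sum_{r+s=n}a_ra_s\Big)^2 .$$

The factor $\lambda_N$ cancels in the ratio, so set it to one. Then $\kappa_2\sim N^{2-2\alpha}/(4(1-\alpha))$. The inner sums, divided by $N^{1-2\alpha}$, are uniformly bounded Riemann sums. Dominated convergence gives the stated limit.

By (2) and (3), $\mathbb E\,e^{tW_N/\sqrt{\kappa_2}}\le e^{t^2/2}$. So all moments converge along any weakly convergent subsequence, and every limit law has a negative fourth cumulant. ∎

For $\alpha=0$ the limiting excess kurtosis is $-1/2$.

## VII. Conclusions and outlook

The Gaussian core of the domain-wall work distribution has an exact extent, and a single Fredholm determinant describes how it ends. For smooth dispersions the Gaussian formula stays accurate down to probabilities of order $e^{-cN^2}$. The Tracy–Widom law anticipated in [3] appears as the ratio of the true tail to the Gaussian tail at the Gross–Witten–Wadia point. For $1<\alpha<2$ the core shrinks to $N^{\alpha-1}$. For $0\le\alpha<1$ and range $N$, no normalization produces a Gaussian limit.

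Several questions remain open. Beyond the edge we show that the tail ratio vanishes, but we do not find its precise asymptotics. Theorem 1 covers $\alpha=2$, but we have not evaluated the determinant there. We also lack a closed form for $p_\beta$. Chains with pairing would require a block-symbol version of Proposition 2.
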